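\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}_{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\lmax}{\lambda_{\mathrm{max}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{\textbf{A Short Proof of the Weakness of Short-Range\\ Interactions in Fermi Gases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a spin-polarized Fermi gas, the Pauli principle suppresses interactions of short range.
Griesemer and Hofacker made this precise by norm resolvent estimates in dimensions $d\le 3$.
We give a short, elementary proof of their theorem, in which all rates of convergence are read
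off from one explicit integral.
\end{abstract}

\section{Introduction}

The wave function of two fermions in the same spin state vanishes where their positions
coincide. For this reason, models of ultracold Fermi gases usually retain only the interaction
between opposite spins \cite{GPS}. Griesemer and Hofacker \cite{GH} justified this practice by
comparing the resolvents of the interacting and the free Hamiltonian. The purpose of this note
is to give a simpler proof of their main theorem, at its full strength.

Let $N\ge2$ and $d\in\{1,2,3\}$, and let $\HH\subset L^2(\R^{Nd})$ be the space of functions that
are antisymmetric in $x_1,\dots,x_N\in\R^d$. The operators in question are $H_0=-\Delta$ and
\begin{equation}\label{Heps}
   H_\eps = H_0-\lambda_\eps\sum_{i<j}V_\eps(x_i-x_j),\qquad V_\eps(r)=\eps^{-2}V(r/\eps),
\end{equation}
in $\HH$. Here $\lambda_\eps>0$, and throughout the paper $V\in L^1\cap L^2(\R^d)$ is real and even.

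The theorem, restated below as Theorem~\ref{thm:main}, concerns potentials that have a fixed sign
or are bounded by a multiple of $|r|^{-2}$, and couplings that stay below the threshold for
binding. It says that the resolvents of $H_\eps$ and $H_0$ differ by $o(\lambda_\eps\eps^{d-2})$ in
norm, and it gives better rates when $V$ decays. We obtain all of this from the inequality
\begin{equation}\label{master}
   \|(H_\eps+z)^{-1}-(H_0+z)^{-1}\|
   \le (1+C)\binom N2\,\lambda_\eps\eps^{d-2}\int |V(r)|\,F_z(\eps r)\,dr
\end{equation}
for $z>0$ and small $\eps$, where $C$ depends on neither $\eps$ nor $z$, and
\begin{equation}\label{F}
   F_z(r):=\frac1{(2\pi)^d}\int_{\R^d}\frac{|e^{ip\cdot r}-1|^2}{(|p|^2+z)^2}\,dp .
\end{equation}
The proof rests on two observations. First, the hypotheses imply that the interacting Hamiltonian
dominates the modulus of the interaction, up to the factor $C$. By two applications of the
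Cauchy--Schwarz inequality, the resolvent difference is then controlled by the potential energy
of a solution of the \emph{free} equation. Second, once all particles but one are frozen, this
solution is a function on $\R^d$ with a zero at each frozen particle, and $F_z$ bounds its square
near such a zero.

Let us relate this to earlier work. The only previous proof of the theorem known to us is that of
\cite{GH}. There the interaction is factorized through an auxiliary Hilbert space in
center-of-mass coordinates, and the resolvent identity is iterated to a formula of Konno--Kuroda
type. Its middle factor is bounded, separately for each class of potentials, by means of a lemma
on closed operators. The three conclusions of the theorem then come from three different
tools: the Sobolev embedding into H\"older spaces, a logarithmic refinement of that embedding, and
a truncation of $V$ combined with a Hilbert--Schmidt estimate. We need none of these
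constructions. Estimates \eqref{test1} and \eqref{test2} below replace the operator theory, and
\eqref{master} replaces the three tools.

The ingredients have precedents. The idea of controlling the interaction by the interacting
Hamiltonian, and that of exploiting the zero of the wave function, are both present in \cite{GH}.
Fourier integrals like \eqref{F} occur in \cite[Section~3]{GHL} for $d=1$ and in
\cite[Lemma~3.2]{GH} for $d=2$. The way we test the equation for the error is the usual energy and
duality argument of numerical analysis (C\'ea, Aubin--Nitsche; see \cite{Ciarlet}). General
resolvent estimates by quadratic forms, such as \cite[Theorem~2]{BF}, need the relative form bound
of the perturbation to tend to zero, which fails for \eqref{Heps} when $\lambda_\eps$ is constant.
For zero-range limits that do produce an interaction we refer to \cite{AGHH,GHL,GH2}.

Section~\ref{sec:two} contains the resolvent estimate for a fixed potential. In
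Section~\ref{sec:three} we rescale it and prove the theorem. Section~\ref{sec:four} gives an
example with explicit constants and two by-products of the proof.

\section{The resolvent estimate}\label{sec:two}

In this section there is no scaling. We put $H=H_0-W$, where
\[
   W:=\sum_{i<j}V(x_i-x_j),\qquad U:=\sum_{i<j}|V(x_i-x_j)| .
\]
Since $V\in L^2(\R^d)$ and $d\le3$, both $W$ and $U$ are infinitesimally $H_0$-bounded, and $H$ is
self-adjoint on $D(H_0)=H^2(\R^{Nd})\cap\HH$ \cite[Section~X.2]{RS}. Inequalities between operators
refer to their quadratic forms on this domain.

\begin{prop}\label{prop}
If $U\le CH$ for some $C>0$, then $H\ge0$, and for every $z>0$
\[
   \|(H+z)^{-1}-(H_0+z)^{-1}\|\le(1+C)\binom N2\int|V(r)|\,F_z(r)\,dr .
\]
\end{prop}

\begin{proof}
We have $H\ge U/C\ge0$. The resolvent difference is bounded and self-adjoint, so it is enough to
estimate its expectation value in an antisymmetric Schwartz function $f$. This value is
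$\sprod f\eta$, where
\[
   \ph:=(H_0+z)^{-1}f,\qquad \eta:=(H+z)^{-1}f-\ph,\qquad\text{and hence}\quad (H+z)\eta=W\ph .
\]
Write $\|g\|_U:=\|U^{1/2}g\|$, which is finite for $g\in D(H_0)$. As $|W|\le U$ pointwise,
$|\sprod g{W\ph}|\le\|g\|_U\|\ph\|_U$. Testing the equation for $\eta$ against $\eta$ gives
\begin{equation}\label{test1}
   \|\eta\|_U^2\le C\sprod\eta{(H+z)\eta}=C\sprod\eta{W\ph}\le C\|\eta\|_U\|\ph\|_U ,
\end{equation}
so $\|\eta\|_U\le C\|\ph\|_U$. Testing it against $\ph+\eta=(H+z)^{-1}f$ then gives
\begin{equation}\label{test2}
   |\sprod f\eta|=|\sprod{\ph+\eta}{W\ph}|\le(1+C)\|\ph\|_U^2 .
\end{equation}

To bound $\|\ph\|_U$, note that $\ph$ is again an antisymmetric Schwartz function. Freeze
$x_2,\dots,x_N$ and let $u(r):=\ph(x_2+r,x_2,\dots,x_N)$. Antisymmetry gives $u(0)=0$, so by
Fourier inversion, Cauchy--Schwarz and Plancherel,
\[
   |u(r)|^2=\frac1{(2\pi)^d}\left|\int(e^{ip\cdot r}-1)\,\hat u(p)\,dp\right|^2
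   \le F_z(r)\,\|(-\Delta+z)u\|^2 .
\]
Multiply by $|V(r)|$ and integrate over $r,x_2,\dots,x_N$. All pairs contribute equally to
$\|\ph\|_U^2$, and therefore
\[
   \|\ph\|_U^2\le\binom N2\,\|(-\Delta_{x_1}+z)\ph\|^2\int|V(r)|\,F_z(r)\,dr .
\]
By Plancherel, $\|(-\Delta_{x_1}+z)\ph\|\le\|(H_0+z)\ph\|=\|f\|$. Inserting these bounds in
\eqref{test2} completes the proof.
\end{proof}

\section{The zero-range limit}\label{sec:three}

We return to the operators \eqref{Heps}, keeping the notation $W$ and $U$ for the unscaled sums.
Let $S_\lambda:=H_0-\lambda W$. The threshold for binding is
\[
   \lmax:=\sup\{\lambda\ge0 : S_\lambda\ge0\}\in[0,\infty].
\]
As in \cite{GH}, we set $I_1=[0,1]$, $I_2=[0,1)$ and $I_3=[0,1/2]$.

\begin{thm}[Griesemer and Hofacker {\cite[Theorem~3.1]{GH}}]\label{thm:main}
Assume that $\limsup_{\eps\to0}\lambda_\eps<\lmax$ and that one of the following holds:
\[
   V\ge0,\qquad V\le0,\qquad \sup_{r}|V(r)|\,|r|^2<\infty .
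\]
Then $H_\eps\ge0$ for all small $\eps$. For each $z>0$, the norm
$\delta_\eps:=\|(H_\eps+z)^{-1}-(H_0+z)^{-1}\|$ satisfies
\begin{equation}\label{little-o}
   \delta_\eps=o(\lambda_\eps\eps^{d-2})\qquad(\eps\to0).
\end{equation}
In addition, as $\eps\to0$,
\begin{itemize}
\item[(a)] $\delta_\eps=O(\lambda_\eps\eps^{d-2+2s})$ if $s\in I_d$ and
   $\int|V(r)|\,|r|^{2s}\,dr<\infty$;
\item[(b)] $\delta_\eps=O(\lambda_\eps\eps^{2}|\log\eps|)$ if $d=2$ and
   $\int|V(r)|\,|r|^2\,\big|\log|r|\big|\,dr<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
We first check the hypothesis of Proposition~\ref{prop}. Choose $\lambda_1$ and $\mu$ with
$\limsup_{\eps\to0}\lambda_\eps<\lambda_1<\mu$ and $S_\mu\ge0$. There is a constant $K\ge0$ such that
\begin{equation}\label{attr}
   U+W\le KH_0 .
\end{equation}
Indeed, $U+W=0$ if $V\le0$, and $U+W=2W\le(2/\mu)H_0$ if $V\ge0$. If $|V(r)|\,|r|^2$ is bounded,
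then \eqref{attr} follows from Hardy's inequality, Lemma~\ref{lm:hardy}.

Let $\theta:=1-\lambda_1/\mu>0$. For $0<\lambda\le\lambda_1$ we have
$S_\lambda=(1-\lambda/\mu)H_0+(\lambda/\mu)S_\mu\ge\theta H_0$, and so, by \eqref{attr},
\[
   \lambda U\le\lambda KH_0-\lambda W\le\mu KH_0+S_\lambda\le CS_\lambda,
   \qquad C:=1+\mu K/\theta .
\]
For small $\eps$ we may take $\lambda=\lambda_\eps$. Conjugation with the unitary dilation
$\psi\mapsto\eps^{-Nd/2}\psi(\cdot/\eps)$ turns this inequality into
$\lambda_\eps\sum_{i<j}|V_\eps(x_i-x_j)|\le CH_\eps$. Proposition~\ref{prop}, applied to the
potential $\lambda_\eps V_\eps$, now gives $H_\eps\ge0$ and, after the substitution $r\to\eps r$,
the bound \eqref{master}.

It remains to estimate $\int|V(r)|F_z(\eps r)\,dr$. By Lemma~\ref{lm:F}, $F_z$ is bounded and
$F_z(r)\to0$ as $r\to0$, so \eqref{little-o} follows by dominated convergence. The same lemma gives
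$F_z(\eps r)\le c_s\,\eps^{2s}|r|^{2s}$ for every $s\in I_d$, which proves (a). For $d=2$ and
$\eps<1$, it gives
\[
   F_z(\eps r)\le c\,\eps^2|r|^2\log\Big(2+\frac1{\eps|r|}\Big)
   \le c\,\eps^2\big(|r|^2|\log\eps|+|r|^2+|r|\big),
\]
because $\log(2+\frac1{\eps t})\le|\log\eps|+\log(2+\frac1t)\le|\log\eps|+1+\frac1t$ for $t>0$.
The hypothesis of (b) and $V\in L^1$ imply $\int|V(r)|(|r|^2+|r|)\,dr<\infty$, so (b) follows.
\end{proof}

Two elementary lemmas were used above. The first describes the function \eqref{F}.

\begin{lemma}\label{lm:F}
For each $z>0$ there is a constant $c$ such that $F_z(r)\le c\min\{1,\omega_d(|r|)\}$ for all
$r\neq0$, where
\[
   \omega_1(t)=t^2,\qquad\omega_2(t)=t^2\log(2+1/t),\qquad\omega_3(t)=t .
\]
\end{lemma}

\begin{proof}
We use $|e^{ip\cdot r}-1|\le\min\{2,|p||r|\}$ and $(|p|^2+z)^{-2}\le c(1+|p|)^{-4}$, letting $c$
change from line to line. Since $d\le3$, $F_z$ is bounded, which settles the case $|r|\ge1$. For
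$t=|r|<1$, splitting the integral at $|p|=1/t$ yields
\[
   F_z(r)\le c\left(t^2\int_0^{1/t}(1+k)^{d-3}\,dk+\int_{1/t}^\infty k^{d-5}\,dk\right).
\]
For $d=1,2,3$, the first term in the parentheses is at most $t^2$, $t^2\log(1+1/t)$ and $t$,
respectively. The second is at most $t^{4-d}\le\omega_d(t)$.
\end{proof}

The second lemma is a weak form of the fermionic Hardy inequality
\begin{equation}\label{HOLT}
   \sum_{i<j}|x_i-x_j|^{-2}\le\frac N{d^2}\,H_0\quad\text{in }\HH
\end{equation}
of \cite[Theorem~2.8]{HOLT}. One may simply quote \eqref{HOLT}, as is done in \cite{GH}. Since
any constant serves our purpose, we include a direct argument, for which we claim no novelty.

\begin{lemma}\label{lm:hardy}
For $\psi\in D(H_0)$ and $i\ne j$, we have $\big\||x_i-x_j|^{-1}\psi\big\|\le2d\,\|\nabla\psi\|$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $\psi$ is an antisymmetric Schwartz function. Let
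$\psi_k$ be obtained from $\psi$ by interchanging the first $k$ Cartesian components of $x_i$ and
$x_j$. Then $\psi_0=\psi$, $\psi_d=-\psi$, and $\psi_{k-1}-\psi_k$ vanishes on the hyperplane
$x_{i,k}=x_{j,k}$. The classical inequality $\int|g(t)|^2(t-a)^{-2}dt\le4\int|g'(t)|^2dt$ for
$g\in H^1(\R)$ with $g(a)=0$, applied in the variable $x_{i,k}$, gives
\[
   \big\||x_i-x_j|^{-1}(\psi_{k-1}-\psi_k)\big\|\le2\|\nabla(\psi_{k-1}-\psi_k)\|\le4\|\nabla\psi\| .
\]
Now sum over $k=1,\dots,d$ and use $\sum_k(\psi_{k-1}-\psi_k)=2\psi$.
\end{proof}

\section{Examples and discussion}\label{sec:four}

Proposition~\ref{prop} yields explicit constants. For $d=3$, the operator $(-\Delta+z)^{-2}$ acts by
convolution with $G(r)=e^{-\sqrt z|r|}/(8\pi\sqrt z)$, so that
\[
   F_z(r)=2\big(G(0)-G(r)\big)\le\frac{|r|}{4\pi}.
\]
Consider the example of \cite[Section~4]{GH}, in which $d=3$, $N\le4$, $\lambda_\eps=2$ and
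$V(r)=2/|r|-1$ for $|r|\le1$, while $V=0$ elsewhere. Since $0\le V(r)\le|r|^{-2}$, inequality
\eqref{HOLT} shows that the proposition applies to $\lambda_\eps V_\eps$ with $C=2N/(9-2N)$. As
$\int V(r)|r|\,dr=5\pi/3$, we obtain
\[
   \|(H_\eps+z)^{-1}-(H_0+z)^{-1}\|\le\frac{15}{2(9-2N)}\binom N2\,\eps^2
   \qquad\text{for all }\eps>0\text{ and }z>0 .
\]

Finally, the proof of Theorem~\ref{thm:main} uses slightly less than was assumed, in two places.
\begin{enumerate}
\item The three alternative conditions on $V$ enter only through \eqref{attr}, which involves only
the attractive part $V_+=\max\{V,0\}$. They may therefore be replaced by
$\sup_rV_+(r)|r|^2<\infty$. For $d=3$ they may be dropped altogether: $V$ belongs to
$L^{3/2}(\R^3)$, and \eqref{attr} follows from the H\"older and Sobolev inequalities in one
variable. (The three-dimensional statement can also be deduced from \cite[Proposition~2.1]{GH}.)
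\item Part (b) holds without the logarithm in its hypothesis, since we used only
$\int|V(r)|\,|r|^2\,dr<\infty$.
\end{enumerate}

\end{document}
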